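\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\D}{\mathcal D}
\newcommand{\pD}{{}^{p}\mathcal D}
\newcommand{\rD}{{}^{p/S}\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\sbar}{{\overline s}}

\begin{document}

\title{Relative perversity via complements of hypersurfaces}
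\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansen and Scholze showed that for a finitely presented morphism $X\to S$, the perverse $t$-structures of the geometric fibres are induced by a single $t$-structure on $X$. We give a short proof of their theorem, for all the bases and coefficients they allow, which uses neither v-descent nor nearby cycles. On projective space, perverse coconnectivity is equivalent to Artin vanishing for the complements of hypersurfaces. By smooth and proper base change, this condition is preserved by both inverse and direct images along the base, and the $t$-structure results.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Perverse sheaves \cite{BBDG} live on a variety over a field, but the varieties that carry them often move in families. Given such a family $X\to S$, it is natural to look at the complexes on $X$ that are perverse on every geometric fibre. A special case of this notion occurs in work of Katz--Laumon \cite{KL}. Hansen and Scholze \cite{HS} discovered that these complexes form the heart of a $t$-structure, which is the perverse one when $S$ is a point and the standard one when $X=S$. For recent uses of this relative perverse $t$-structure, see \cite{Kou,Zur}.

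The proof in \cite{HS}, which is the only one we know of, takes some preparation. Arc-descent and v-descent for derived categories reduce the problem to a base that is an absolutely integrally closed valuation ring. There one needs the perverse $t$-exactness of nearby cycles, and hence their constructibility and compatibility with duality. These are drawn from a theory of universal local acyclicity, which is used a second time to reach $\ell$-adic coefficients. The purpose of this paper is to construct the $t$-structure directly over the given base, using only Artin vanishing over a field and the classical theorems of \'etale cohomology.

Let $\ell$ be a prime. Throughout, schemes are qcqs $\mathbb Z[\tfrac1\ell]$-schemes and rings are commutative. As in \cite{HS}, the symbol $\D(X)$ has one of three meanings.

\begin{enumerate}
\item[(A)] The ring $\Lambda$ is annihilated by a power of $\ell$, and $\D(X)=\D_\et(X,\Lambda)$ is the left-completion of the derived $\infty$-category $\D(X_\et,\Lambda)$.
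\item[(B)] The ring $\Lambda$ is as in (A), and $\D(X)=\D_\cons(X,\Lambda)\subset\D_\et(X,\Lambda)$ consists of the complexes that are locally constant with perfect values along a constructible stratification.
\item[(C)] The ring $\Lambda$ is $L$ or $\cO_L$ for an algebraic extension $L/\mathbb Q_\ell$, and $\D(X)=\D_\cons(X,\Lambda)\subset \D(X_\proet,\Lambda)$ consists of the complexes that are dualizable along a constructible stratification \cite{HRS}.
\end{enumerate}

Call $\Lambda$ \emph{regular} if perfect complexes of $\Lambda$-modules are stable under truncation. For $X\to S$ of finite presentation and a geometric point $\sbar\to S$, write $A_\sbar$ for the restriction of $A\in\D(X)$ to $X_\sbar$. Let $\rD^{\leq m}$ and $\rD^{\geq m}$ be the full subcategories of $\D(X)$ on which $A_\sbar\in\pD^{\leq m}(X_\sbar)$, respectively $A_\sbar\in\pD^{\geq m}(X_\sbar)$, holds for every $\sbar$.

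\begin{theorem}[{Hansen--Scholze \cite[Theorem 1.1]{HS}}]\label{thm:main}
Let $X\to S$ be of finite presentation. Suppose in setting (B) that $\Lambda$ is regular, and in setting (C) that every constructible subset of $S$ has finitely many irreducible components. Then, in each of the three settings, $(\rD^{\leq 0},\rD^{\geq 0})$ is a $t$-structure on $\D(X)$.
\end{theorem}

The heart of the matter is to show that direct image along a map of bases $g:T\to S$ preserves fibrewise coconnectivity, although the fibres of a direct image are hard to compute. We avoid computing them. One easily reduces to the case of projective space $P_S=\mathbb P^n_S$. Let $M_S$ be the space of hypersurfaces of degree $n+1$ in $P_S$. In setting (A), consider the functor
\[
\Phi_S:\D(P_S)\to \D(M_S)
\]
that takes compactly supported cohomology of the complement of the varying hypersurface. Our proof has two ingredients. The first converts the perverse condition into a condition for the standard $t$-structure.

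\begin{theorem}\label{thm:introtest}
In setting (A), a complex $A\in\D(P_S)$ lies in $\rD^{\geq 0}$ if and only if $\Phi_S(A)$ lies in $\D^{\geq 0}(M_S)$.
\end{theorem}

The second holds because the universal hypersurface is smooth over $P_S$.

\begin{proposition}\label{prop:introphi}
The functor $\Phi_S$ has a left adjoint, and $\Phi_S\circ Rg_\ast\cong Rg_\ast\circ\Phi_T$ on bounded below complexes for every $g:T\to S$.
\end{proposition}

Since $Rg_\ast$ is left $t$-exact for the standard $t$-structure, it must then preserve fibrewise coconnectivity, and Theorem~\ref{thm:main} in setting (A) follows in a few lines. The same functor settles the finiteness questions in the other two settings. In (B), it shows that the locus in $S$ over which a complex is coconnective is constructible. In (C), it bounds $\ell$-power torsion uniformly in the fibres; here we also need Deligne's generic base change theorem.

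\begin{remark}
Taking $g$ to be the generic point of a valuation ring gives the left $t$-exactness of nearby cycles. So this fact, which is the key input of \cite{HS}, is here an output. We use no result of \cite{HS}. Its theorems on descent and on universal local acyclicity are of independent interest, and are not reproved.
\end{remark}

Both ingredients have well-known relatives. That Artin vanishing on all affine charts characterizes the perverse $t$-structure on constructible complexes is \cite[R\'eciproque 4.1.6]{BBDG}; see \cite[\S1.3]{Wil} for the form with compact supports. Theorem~\ref{thm:introtest} is a variant in which the charts form one algebraic family and the complex is arbitrary. The functor $\Phi_S$ is a form of Brylinski's Radon transform \cite{Bry}, preceded by a Veronese embedding as in \cite{Bei16}. The use of smooth base change in Proposition~\ref{prop:introphi} is familiar from Beilinson's basic lemma \cite[Lemma 3.3]{Bei87}; compare also \cite{RS}. What we add is the observation that these tools together construct the relative $t$-structure. From \cite{HS} we keep three devices: generating a $t$-structure by \cite[Proposition 1.4.4.11]{Lur}, spreading out truncations in (B), and using a pro-zero system in (C).

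\section{\'Etale sheaves and absolute perversity}\label{sec:recall}

This section lists the standard results that we use. None of it is new.

A \emph{stratification} of $S$ is a finite partition into finitely presented locally closed subschemes. After a refinement, the strata can be ordered so that each is open in the union of itself and the later ones. For $s\in S$, the scheme $\Spec\kappa(s)$ is the cofiltered limit of the affine finitely presented locally closed subschemes containing $s$. Any cover of $S$ by such subschemes is refined by a stratification, as the constructible topology is compact. Geometric points are spectra of algebraically closed fields.

In all settings, $\D(-)$ is a Zariski sheaf of stable $\infty$-categories, and a complex with vanishing stalks is zero. We write $\D^{\leq m}$, $\tau^{\leq m}$, $\cH^m$, and so on, for the standard $t$-structure.

In setting (A), both $\D(X)$ and $\D^{\leq 0}(X)$ are presentable. We use the following theorems from \cite[XII, XIV, XVI--XVIII]{SGA4}.
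\begin{itemize}
\item For $f$ separated of finite presentation, $Rf_!$ commutes with colimits and with base change, and preserves $\D_\cons$.
\item Direct images of bounded below complexes commute with smooth base change.
\item For $f$ smooth and proper of relative dimension $r$, the functor $f^\ast$ has the left adjoint $Rf_\ast(r)[2r]$.
\end{itemize}
The functors in the first and third statements have finite cohomological amplitude, so these statements extend from bounded below complexes to left-completions. In setting (B) we also use the usual limit formalism: $\D_\cons(-,\Lambda)$ takes cofiltered limits of schemes with affine transition maps to filtered colimits.

In setting (C) we use the following foundations \cite[Theorems 1.5 and 1.6]{HRS}. Dualizable complexes are called \emph{lisse}.
\begin{enumerate}
\item[(C1)] The categories $\D_\cons(X,L)$ and $\D_\cons(X,\cO_L)$ are the filtered colimits of the corresponding categories for the finite subextensions of $L/\mathbb Q_\ell$.
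\item[(C2)] Let $L/\mathbb Q_\ell$ be finite, with uniformizer $\varpi$. An object of $\D(X_\proet,\cO_L)$ is constructible if and only if it is derived $\varpi$-complete and its reduction modulo $\varpi$ is constructible. The functor $\D_\cons(X,\cO_L)[\tfrac1\ell]\to\D_\cons(X,L)$ is fully faithful.
\item[(C3)] If $X$ has finitely many irreducible components, then lisse complexes are pro-\'etale locally constant with perfect values, and their standard truncations are lisse.
\end{enumerate}

Now let $Y$ be of finite type over an algebraically closed field $k$, and put $\dim y=\operatorname{trdeg}(\kappa(y)/k)$ for $y\in Y$. The absolute perverse $t$-structure \cite{BBDG,Gab} enters into the statement of Theorem~\ref{thm:main} and, as in \cite{HS}, we take it as known in each setting. It is determined by
\begin{equation}\label{eq:stalks}
\pD^{\leq 0}(Y)=\{A : \cH^i(A)_{\overline y}=0\text{ for all }y\in Y\text{ and }i>-\dim y\}.
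\end{equation}
The $t$-structure of setting (A) restricts to that of setting (B) if $\Lambda$ is regular, and to the classical one on $D^b_c(Y,\Lambda)$ if $\Lambda$ is finite. As $\D^{\leq -\dim Y}\subset\pD^{\leq 0}$, objects of $\pD^{\geq 0}$ are bounded below. For $j$ an open and $i$ a closed immersion, $j^\ast$ and $i_\ast$ are $t$-exact, $j_!$ is right $t$-exact and $Rj_\ast$ is left $t$-exact. Restriction of scalars is $t$-exact, and so are the extensions of scalars in (C1) and (C2). Finally, take coefficients $\cO_L$ with $L/\mathbb Q_\ell$ finite. Then the heart is noetherian, and it contains $\mathcal L[d]$ whenever $\mathcal L$ is a lisse sheaf and $Y_{\mathrm{red}}$ is smooth of pure dimension $d$; see \cite[3.3, 4.0]{BBDG}.

We need Artin vanishing without constructibility assumptions.

\begin{lemma}\label{lem:artin}
In setting (A), if $Y$ is affine and $A\in\pD^{\geq 0}(Y)$, then $H^i_c(Y,A)=0$ for $i<0$.
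\end{lemma}

\begin{proof}
Restricting scalars, we may take $\Lambda=\mathbb Z/\ell^m$. For $A\in D^b_c(Y,\Lambda)$ this is Artin's theorem, in the form \cite[4.0, Corollaire 4.1.2]{BBDG}. In general $A$ is a filtered colimit of objects $A_\nu\in D^b_c(Y,\Lambda)$, as $\D(Y)$ is compactly generated by constructible complexes. In the triangle
\[
\varinjlim {}^p\tau^{\leq -1}A_\nu\to A\to \varinjlim {}^p\tau^{\geq 0}A_\nu,
\]
the first term lies in $\pD^{\leq -1}$, so the first map is zero. Thus $A$ is a direct summand of the third term, and we conclude because $R\Gamma_c$ commutes with colimits.
\end{proof}

\section{Complements of hypersurfaces}

In this section we work in setting (A), and prove Proposition~\ref{prop:introphi} and Theorem~\ref{thm:introtest}. Fix $n\geq 1$. Let $P_S=\mathbb P^n_S$, and let $M_S$ be the projective space over $S$ of forms of degree $n+1$ in $x_0,\ldots,x_n$. Let
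\[
P_S\xleftarrow{\ \alpha\ }P_S\times_S M_S\xrightarrow{\ \beta\ }M_S
\]
be the projections. Let $v$ be the closed immersion of the universal hypersurface $\{(x,F):F(x)=0\}$, and $u$ the open immersion of its complement. For a given $x$, the equation $F(x)=0$ is a nonzero linear condition on $F$. Hence $\alpha v$, like $\alpha$, is a projective bundle. Define
\[
\Phi_S(A)=R\beta_\ast u_!u^\ast\alpha^\ast A,
\]
so that there is a functorial triangle
\begin{equation}\label{eq:phi}
\Phi_S(A)\to R\beta_\ast\alpha^\ast A\to R(\beta v)_\ast(\alpha v)^\ast A.
\end{equation}
Given $g:T\to S$, we write $g$ also for its base changes.

\begin{proposition}\label{prop:phi}
\leavevmode
\begin{enumerate}
\item[{\rm (i)}] We have $g^\ast\Phi_S\cong\Phi_T\,g^\ast$. The stalk of $\Phi_S(A)$ at a geometric point $(\sbar,F)$ of $M_S$ is $R\Gamma_c(\{F\neq 0\},A_\sbar)$.
\item[{\rm (ii)}] The functor $\Phi_S$ has a left adjoint $\Psi_S$.
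\item[{\rm (iii)}] If $B\in\D(P_T)$ is bounded below, then $\Phi_S(Rg_\ast B)\cong Rg_\ast\Phi_T(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is proper base change. As $\alpha$ and $\alpha v$ are smooth and proper, the second and third functors in \eqref{eq:phi} have left adjoints. The cone of the induced map between these is left adjoint to $\Phi_S$, which gives (ii).

For (iii), put $C=\alpha^\ast B$. Smooth base change for $\alpha$ gives $\alpha^\ast Rg_\ast B\cong Rg_\ast C$. Smooth base change for $\alpha v$ says that the composite
\[
v^\ast\alpha^\ast Rg_\ast B\xrightarrow{\ \sim\ } v^\ast Rg_\ast C\to Rg_\ast v^\ast C
\]
is an isomorphism. So the fibre of the second arrow, which is $v^\ast Rg_\ast u_!u^\ast C$, vanishes. This means that $Rg_\ast u_!u^\ast C$ is an extension by zero along $u$, whence
\[
Rg_\ast u_!u^\ast C\cong u_!u^\ast Rg_\ast C\cong u_!u^\ast\alpha^\ast Rg_\ast B.
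\]
Now apply $R\beta_\ast$.
\end{proof}

\begin{theorem}\label{thm:test}
A complex $A\in\D(P_S)$ lies in $\rD^{\geq 0}$ if and only if $\Phi_S(A)\in\D^{\geq 0}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:phi}~(i) we may assume that $S=\Spec k$ with $k$ algebraically closed. We write $\Phi=\Phi_S$.

Let $A\in\pD^{\geq 0}$. The complement of a hypersurface is affine, so by Lemma~\ref{lem:artin} the sheaves $\cH^i\Phi(A)$ with $i<0$ have zero stalks at all closed points. The support of a local section is closed, and so contains a closed point unless it is empty. Hence these sheaves vanish.

Conversely, let $\Phi(A)\in\D^{\geq 0}$, and put $B={}^p\tau^{\leq -1}A$. The triangle $({}^p\tau^{\geq 0}A)[-1]\to B\to A$ and the implication just proved give $\Phi(B)\in\D^{\geq 0}$. Suppose that $B\neq 0$. Among the points $y$ with $B_{\overline y}\neq 0$, choose one for which $d=\dim y$ is maximal. After permuting the coordinates, $y$ lies in the chart $\mathbb A^n_k=\{x_0=1\}$ and $x_1,\ldots,x_d$ give a transcendence basis of $\kappa(y)$. Let $K$ be an algebraic closure of $k(t_1,\ldots,t_d)$, and let
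\[
Z=\{x_1=t_1,\ldots,x_d=t_d\}\subset\mathbb A^n_K
\]
be the geometric generic fibre of the projection $\mathbb A^n_k\to\mathbb A^d_k$. We estimate $R\Gamma_c(Z,B)$ in two ways.

For $I\subset\{1,\ldots,d\}$, let $U_I\subset\mathbb A^n_K$ be the locus where $x_i\neq t_i$ for all $i\in I$. It is the nonvanishing locus in $\mathbb P^n_K$ of the form
\[
x_0^{\,n+1-|I|}\prod_{i\in I}(x_i-t_ix_0)
\]
of degree $n+1$. So $R\Gamma_c(U_I,B)$ is a stalk of $\Phi(B)$, and sits in degrees $\geq 0$. Write $\Lambda_W$ for the constant sheaf on $W\subset\mathbb A^n_K$, extended by zero. The tensor product of the $d$ complexes $[\Lambda_{U_{\{i\}}}\to\Lambda]$ is a resolution of $\Lambda_Z$ whose term in degree $-a$ is $\bigoplus_{|I|=a}\Lambda_{U_I}$. Tensoring with $B$ and applying $R\Gamma_c$, we find
\begin{equation}\label{eq:lower}
H^m_c(Z,B)=0\qquad\text{for }m<-d.
\end{equation}

On the other hand, a point of dimension $e$ of the $K$-scheme $Z$ maps to a point of dimension $d+e$ of $\mathbb A^n_k$. By the choice of $d$, the stalks of $B|_Z$ therefore vanish at all nonclosed points. It follows that every section of $\cH^m(B|_Z)$ over a quasicompact \'etale $Z$-scheme has finite support. So these sheaves are direct sums of skyscraper sheaves, and
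\[
H^m_c(Z,B)=\bigoplus_{z\in Z(K)}\cH^m(B)_z.
\]
Some $z\in Z(K)$ lies over $y$. Its stalk $B_z$ is nonzero, and sits in degrees $<-d$ because $B\in\pD^{\leq -1}$. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{remark}
Hyperplanes would not be enough. The complex $\Lambda[2]$ on $\mathbb P^1_k$ is not in $\pD^{\geq 0}$ if $\Lambda\neq 0$, yet $R\Gamma_c(\mathbb A^1_k,\Lambda[2])$ sits in degree $0$.
\end{remark}

\section{The relative perverse \texorpdfstring{$t$}{t}-structure}

We now prove Theorem~\ref{thm:main} with torsion coefficients. In any setting, a \emph{truncation triangle} of $A\in\D(X)$ is an exact triangle $A'\to A\to A''$ in $\D(X)$ with $A'\in\rD^{\leq 0}$ and $A''\in\rD^{\geq 1}$. This notion is stable under base change in $S$. The theorem asserts that $\Hom(\rD^{\leq 0},\rD^{\geq 1})=0$ and that every object has a truncation triangle. By Lemma~\ref{lem:reduction} below, it is enough to treat $X=P_S$.

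\begin{proof}[Proof of Theorem~\ref{thm:main} in setting (A)]
Let $\mathcal C^{\leq 0}\subset\D(P_S)$ be generated under colimits and extensions by $\Psi_S(\D^{\leq 0}(M_S))$. As $\D^{\leq 0}(M_S)$ is presentable, a set of generators suffices. Hence $\mathcal C^{\leq 0}$ is the connective part of a $t$-structure $(\mathcal C^{\leq 0},\mathcal C^{\geq 0})$, by \cite[Proposition 1.4.4.11]{Lur}. Adjunction and Theorem~\ref{thm:test} give
\[
\mathcal C^{\geq 1}=\{B:\Phi_S(B)\in\D^{\geq 1}\}=\rD^{\geq 1}.
\]
It remains to identify $\mathcal C^{\leq 0}$ with $\rD^{\leq 0}$.

Let $A\in\mathcal C^{\leq 0}$ and let $g:\sbar\to S$ be a geometric point. For $B\in\pD^{\geq 1}(P_\sbar)$, Proposition~\ref{prop:phi}~(iii) and Theorem~\ref{thm:test} show that
\[
\Phi_S(Rg_\ast B)\cong Rg_\ast\Phi_\sbar(B)\in\D^{\geq 1}.
\]
Thus $Rg_\ast B\in\mathcal C^{\geq 1}$, and $\Hom(A_\sbar,B)=\Hom(A,Rg_\ast B)=0$. As $B$ was arbitrary, $A_\sbar\in\pD^{\leq 0}$. This proves $\mathcal C^{\leq 0}\subset\rD^{\leq 0}$.

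Conversely, let $A\in\rD^{\leq 0}$, and take a triangle $A'\to A\to A''$ with $A'\in\mathcal C^{\leq 0}$ and $A''\in\mathcal C^{\geq 1}$. Then $A''$ lies in both $\rD^{\leq 0}$ and $\rD^{\geq 1}$. All its fibres vanish, so $A\cong A'$.
\end{proof}

\begin{corollary}\label{cor:faithful}
In setting (A), let $A\in\rD^{\leq 0}$ and $B\in\rD^{\geq 0}$. A map $h:A\to B$ that is zero on every geometric fibre is zero.
\end{corollary}

\begin{proof}
The map $h$ is determined by ${}^{p/S}\cH^0(h)$. Restriction to a fibre is $t$-exact, so the image of ${}^{p/S}\cH^0(h)$ in the heart has zero fibres, and vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in setting (B)]
Let $A\in\D_\cons(P_S,\Lambda)$, and let $A'\to A\to A''$ be its truncation triangle in $\D_\et(P_S,\Lambda)$. We must show that $A'$ is constructible. It suffices to find, for each $s\in S$, a finitely presented locally closed subscheme $S_1\ni s$ over which this holds.

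Over an algebraic closure of $\kappa(s)$, the triangle consists of constructible complexes. So the same is true over a separable closure, and we can spread it out. We obtain a subscheme $S_1\ni s$, a finite \'etale cover $T\to S_1$ with a single point $t$ over $s$, and a triangle
\[
B'\to A|_{P_T}\to B''
\]
in $\D_\cons(P_T,\Lambda)$ whose geometric fibre at $t$ is a truncation triangle. By Lemma~\ref{lem:loci} below, the set of points of $T$ at which the fibre is not a truncation triangle is constructible. Its image in $S_1$ is constructible and misses $s$, so after shrinking $S_1$ it is empty. Then $A'|_{P_T}\cong B'$, by the uniqueness of truncations in setting (A). As constructibility can be checked on a finite \'etale cover, $A'$ is constructible over $S_1$.
\end{proof}

We still owe two lemmas. The second is a case of \cite[Lemma 6.4]{HS}, where it is proved through universal local acyclicity.

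\begin{lemma}\label{lem:reduction}
Fix $S$ and one of the settings (A), (B), (C). If Theorem~\ref{thm:main} holds for $\mathbb P^n_S$ for all $n\geq 1$, then it holds for every finitely presented $S$-scheme $X$.
\end{lemma}

\begin{proof}
Suppose first that there are a closed immersion $i:X\to W$ and an open immersion $j:W\to\mathbb P^n_S$, both finitely presented. For $B\in\D(X)$, let $E'\to j_!i_\ast B\to E''$ be a truncation triangle. On geometric fibres $j^\ast$ and $i_\ast$ are $t$-exact, so the restriction of this triangle to $W_\sbar$ is $i_\ast$ of the truncation triangle of $B_\sbar$. Hence its restriction to $X$ is a truncation triangle of $B$. If $B\in\rD^{\geq 1}$, we also see that $j^\ast E''\cong i_\ast B$. For $A\in\rD^{\leq 0}$ we then get
\[
\Hom(A,B)=\Hom(i_\ast A,j^\ast E'')=\Hom(j_!i_\ast A,E'')=0,
\]
since $j_!i_\ast A\in\rD^{\leq 0}$.

In general, cover $X$ by finitely many affine opens, each mapping into an affine open of $S$. The first case applies to these opens and to all their intersections. By Zariski descent, $\D(X)$ is then a limit of stable $\infty$-categories with $t$-structures along $t$-exact functors. Such a limit carries the termwise $t$-structure, which is the required one.
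\end{proof}

\begin{lemma}\label{lem:loci}
Let $B\in\D_\cons(P_S,\Lambda)$ in setting (B). The set of $s\in S$ with $B_\sbar\in\pD^{\leq 0}$ is constructible, and so is the set of $s\in S$ with $B_\sbar\in\pD^{\geq 0}$.
\end{lemma}

\begin{proof}
For a constructible complex $C$, the sets $W_m(C)=\{y:\cH^m(C)_{\overline y}\neq 0\}$ are constructible, and empty for almost all $m$. By \eqref{eq:stalks}, the first condition says that for each $m$ the fibre of $W_m(B)$ over $s$ is empty or of dimension at most $-m$. This is a constructible condition \cite[9.2.6]{EGA}. By Theorem~\ref{thm:test}, the second condition fails exactly on the image of $\bigcup_{m<0}W_m(\Phi_S(B))$ in $S$. As $\Phi_S(B)$ is constructible, Chevalley's theorem applies.
\end{proof}

\begin{remark}
The supplements recorded in \cite[Theorem 6.1]{HS} follow as well. Base change in $S$ is $t$-exact by definition. In setting (A), truncation commutes with filtered colimits: on $P_S$ because $\Phi_S$ commutes with colimits, and on any $X$ by the construction in Lemma~\ref{lem:reduction}.
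\end{remark}

\section{Adic coefficients}

We turn to setting (C), so every constructible subset of $S$ has finitely many irreducible components. It follows that every finitely presented $S$-scheme $Y$ has finitely many irreducible components. Indeed, by generic flatness on a noetherian model, we may stratify $S$ so that $Y$ is flat over each stratum. Over a stratum, the generic points of $Y$ are then generic points of the finitely many generic fibres.

The plan is to construct truncation triangles over the strata of a stratification of $S$ (Lemma~\ref{lem:strata}), and to glue them with an adic version of Corollary~\ref{cor:faithful} (Lemma~\ref{lem:faithful}).

\begin{proof}[Proof of Theorem~\ref{thm:main} in setting (C)]
We may take $X=P_S$, by Lemma~\ref{lem:reduction}. We may also take $L/\mathbb Q_\ell$ finite, by (C1), since the extensions of scalars there are $t$-exact and conservative on geometric fibres.

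Let first $\Lambda=\cO_L$. A map from $\rD^{\leq 0}$ to $\rD^{\geq 1}$ is zero on every geometric fibre, hence zero by Lemma~\ref{lem:faithful}. Now let $A\in\D(P_S)$. By Lemma~\ref{lem:strata}, it has truncation triangles over the strata of some stratification of $S$, which we order as in Section~\ref{sec:recall}. We argue by induction on the number of strata. Let $j$ be the inclusion of the part of $P_S$ over the first stratum, and $i$ that of its closed complement. Consider the triangle
\[
B\to A\to C\xrightarrow{\ \delta\ }B[1],\qquad B=j_!j^\ast A,\quad C=i_\ast i^\ast A.
\]
The functors $j_!$ and $i_\ast$ only add zero fibres. So by induction there are truncation triangles $B'\to B\to B''$ and $C'\to C\to C''$. The composite
\[
C'\to C\xrightarrow{\ \delta\ } B[1]\to B''[1]
\]
goes from $\rD^{\leq 0}$ to $\rD^{\geq 0}$, and on each geometric fibre its source or its target vanishes. By Lemma~\ref{lem:faithful} it is zero, so $\delta$ is compatible with a map $\delta':C'\to B'[1]$. The fibre $A'$ of $\delta'$ is an extension of $C'$ by $B'$. It maps to $A$, with cone an extension of $C''$ by $B''$. This is a truncation triangle of $A$.

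Now let $\Lambda=L$. By Lemma~\ref{lem:lattice}, every object is of the form $A[\tfrac1\ell]$ with $A\in\D_\cons(P_S,\cO_L)$. Inverting $\ell$ in a truncation triangle $A'\to A\to A''$ gives one for $A[\tfrac1\ell]$. If $A[\tfrac1\ell]\in\rD^{\leq 0}$, then $A''[\tfrac1\ell]$ has zero fibres, so $A[\tfrac1\ell]\cong A'[\tfrac1\ell]$. Likewise $B[\tfrac1\ell]\in\rD^{\geq 1}$ implies $B[\tfrac1\ell]\cong B''[\tfrac1\ell]$. For two such objects, (C2) gives $\Hom(A[\tfrac1\ell],B[\tfrac1\ell])=\Hom(A',B'')[\tfrac1\ell]=0$.
\end{proof}

In the three lemmas that remain, $L/\mathbb Q_\ell$ is finite and $\cO=\cO_L$. The pro-zero system in the first one is taken from the proof of \cite[Theorem 6.1]{HS}, but we obtain the uniform bound from $\Phi_S$.

\begin{lemma}\label{lem:faithful}
Let $A,B\in\D_\cons(P_S,\cO)$ with $A\in\rD^{\leq 0}$ and $B\in\rD^{\geq 0}$. A map $h:A\to B$ that is zero on every geometric fibre is zero.
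\end{lemma}

\begin{proof}
Let $A_r,B_r\in\D_\et(P_S,\cO/\ell^r)$ be the derived reductions modulo $\ell^r$. These belong to setting (A), where the theorem is known and restriction of scalars is $t$-exact. We have $A_r\in\rD^{\leq 0}$ and $B_r\in\rD^{\geq -1}$. Put $T_r={}^{p/S}\cH^{-1}(B_r)$, so that there are triangles
\begin{equation}\label{eq:torsion}
T_r[1]\to B_r\to{}^{p/S}\tau^{\geq 0}B_r.
\end{equation}
The fibre of $T_r$ at $\sbar$ is the kernel of $\ell^r$ on ${}^p\cH^0(B_\sbar)$, and the transition map $T_{r+1}\to T_r$ is multiplication by $\ell$ on these kernels.

We claim that for some $N$, all the maps $T_{r+N}\to T_r$ vanish. Let $I_N\subset T_1$ be the image of $T_{N+1}$, formed in the heart for $\cO/\ell^{N+1}$. By Theorem~\ref{thm:test}, the functor $\cH^0\Phi_S$ is left exact on the heart and kills no nonzero object of it. In particular, $\cH^0\Phi_S(I_N)$ is a subsheaf of the constructible sheaf
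\[
\mathcal F=\cH^0\Phi_S(T_1)=\cH^{-1}\Phi_S(B_1).
\]
Stratify $M_S$ so that $\mathcal F$ is locally constant on each stratum. The strata have finitely many generic points $\xi$, and a subsheaf of $\mathcal F$ whose stalks at all the $\xi$ vanish is zero. Choose a geometric point $\sbar$ of $S$ below each $\xi$. The objects ${}^p\cH^0(B_\sbar)$ are noetherian, so a single power $\ell^N$ kills the $\ell$-power torsion of these finitely many objects. Then $I_N$ vanishes on the corresponding fibres, so $\Phi_S(I_N)$ has zero stalk at each $\xi$. Hence $\cH^0\Phi_S(I_N)=0$, and so $I_N=0$. This says that $\ell^{N}$ and $\ell^{N+1}$ have the same kernel on ${}^p\cH^0(B_\sbar)$ for \emph{every} $\sbar$, so that $\ell^N$ kills its $\ell$-power torsion. Thus $T_{r+N}\to T_r$ is zero on all fibres, and the claim follows from Corollary~\ref{cor:faithful}.

As $B=R\varprojlim B_r$ in $\D((P_S)_\proet,\cO)$, there is an exact sequence
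\[
0\to{\varprojlim}^1\,\Hom(A,B_r[-1])\to\Hom(A,B)\to\varprojlim\Hom(A,B_r)\to 0.
\]
An $\cO$-linear map from $A$ to a complex of $\cO/\ell^r$-modules is the same as an $\cO/\ell^r$-linear map from $A_r$. So \eqref{eq:torsion} gives $\Hom(A,B_r[-1])=\Hom(A,T_r)$, and the first term vanishes by the claim. Let $h_r:A\to B_r$ be the image of $h$. Its composite with $B_r\to{}^{p/S}\tau^{\geq 0}B_r$ is zero by Corollary~\ref{cor:faithful}, so $h_r$ lifts to $T_r[1]$. Applying this to $h_{r+N}$, we see that $h_r$ factors through the zero map $T_{r+N}[1]\to T_r[1]$. Hence all $h_r$ vanish, and $h=0$.
\end{proof}

The next lemma is the usual construction of perverse truncations \cite[1.4.10]{BBDG}, carried out generically on the base. It uses Deligne's generic base change theorem \cite[Th\'eor\`eme 1.9]{Del}, which reads as follows. Let $j$ be a morphism between schemes of finite type over a noetherian scheme $S_0$, and let $\mathcal G$ be a constructible sheaf of $\cO/\varpi$-modules on its source. Then, over a dense open subset of $S_0$, the sheaves $R^mj_\ast\mathcal G$ are constructible, vanish for almost all $m$, and commute with every base change.

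\begin{lemma}\label{lem:strata}
Let $X\to S$ be of finite presentation and $A\in\D_\cons(X,\cO)$. There is a stratification of $S$ such that $A$ has a truncation triangle over each stratum.
\end{lemma}

\begin{proof}
We use induction on an upper bound $d$ for the dimensions of the fibres, starting with empty $X$. At each step we are free to replace $S$ by the strata of a stratification.

First, we may assume that there is a quasicompact open $j:V\to X$ such that $j^\ast A$ is lisse, the reduced geometric fibres of $V$ are smooth of pure dimension $d$ (or empty), and the complement $i:Z\to X$ has fibres of dimension $<d$. Indeed, fix a stratification of $X$ along which $A$ is lisse. By generic smoothness, each fibre $X_s$ has an open subset with the last two properties, all of whose connected components lie in single strata. This subset spreads out, with these properties, over a finitely presented locally closed subscheme containing $s$ \cite[\S\S8--9]{EGA}.

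By (C3), the complex $G=\tau^{\geq 1-d}j^\ast A$ is lisse, and its geometric fibres lie in $\pD^{\geq 1}$. The reduction $G/\varpi$ descends, together with $j$, to a noetherian base. By Deligne's theorem and noetherian induction on that base, we may assume that $Rj_\ast(G/\varpi)$ is constructible and commutes with base change in $S$. The pro-\'etale direct image $Rj_\ast G$ is derived $\varpi$-complete with reduction $Rj_\ast(G/\varpi)$. So it is constructible by (C2), and it commutes with base change, as this can be checked modulo $\varpi$. Since $Rj_\ast$ is left $t$-exact on geometric fibres, $Rj_\ast G\in\rD^{\geq 1}$.

Let $E$ be the fibre of the natural map $A\to Rj_\ast G$. By induction, we may assume that $i^\ast E$ has a truncation triangle $C'\to i^\ast E\to C''$. Let $A'$ be the fibre of $E\to i_\ast C''$. Then $j^\ast A'=\tau^{\leq -d}j^\ast A$ and $i^\ast A'=C'$, so $A'\in\rD^{\leq 0}$ by \eqref{eq:stalks}. The cone of $A'\to A$ is an extension of $Rj_\ast G$ by $i_\ast C''$, and so lies in $\rD^{\geq 1}$.
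\end{proof}

The last lemma holds on any qcqs scheme \cite[Corollary 2.4]{HS}. Under our hypothesis, the argument of \cite[\S6.8]{BS} proves it directly.

\begin{lemma}\label{lem:lattice}
For $X\to S$ of finite presentation, the functor $\D_\cons(X,\cO)[\tfrac1\ell]\to\D_\cons(X,L)$ is essentially surjective.
\end{lemma}

\begin{proof}
By (C2), the essential image is stable under cones. The functor also commutes with extension by zero, so we may pass to the strata of any stratification of $X$. By (C3), it then suffices to find an $\cO$-lattice in a pro-\'etale locally free $L$-module of finite rank $r$. The sheaf of its lattices is pro-\'etale locally constant, with value the discrete set $\mathrm{GL}_r(L)/\mathrm{GL}_r(\cO)$. A sheaf that pro-\'etale locally comes from the \'etale site does so globally \cite[Lemma 5.1.4]{BS}. Hence there is a lattice over an \'etale cover of $X$. After stratifying $X$ again, we may take this cover to be a torsor under a finite group. The sum of the translates of the lattice under this group descends to $X$.
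\end{proof}

\begin{thebibliography}{BBDG18}

\bibitem[BBDG18]{BBDG}
A.~Beilinson, J.~Bernstein, P.~Deligne, and O.~Gabber, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100}, second edition, 2018.

\bibitem[Bei87]{Bei87}
A.~Beilinson, \emph{On the derived category of perverse sheaves}, $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem[Bei16]{Bei16}
A.~Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. \textbf{22} (2016), 1797--1819.

\bibitem[Bry86]{Bry}
J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem[BS15]{BS}
B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[Del77]{Del}
P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

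\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Gab04]{Gab}
O.~Gabber, \emph{Notes on some $t$-structures}, Geometric aspects of Dwork theory, de Gruyter, 2004, 711--734.

\bibitem[HRS23]{HRS}
T.~Hemo, T.~Richarz, and J.~Scholbach, \emph{Constructible sheaves on schemes}, Adv. Math. \textbf{429} (2023), arXiv:2305.18131.

\bibitem[HS23]{HS}
D.~Hansen and P.~Scholze, \emph{Relative perversity}, Comm. Amer. Math. Soc. \textbf{3} (2023), 631--668, arXiv:2109.06766.

\bibitem[KL85]{KL}
N.~Katz and G.~Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES \textbf{62} (1985).

\bibitem[Kou26]{Kou}
J.~Kountouridis, \emph{Perversity of nearby cycles over general bases}, arXiv:2611.36250.

\bibitem[Lur17]{Lur}
J.~Lurie, \emph{Higher algebra}, 2017.

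\bibitem[RS23]{RS}
A.~Rai and K.~V.~Shuddhodan, \emph{Perverse filtrations via Brylinski--Radon transformations}, arXiv:2309.13973.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.

\bibitem[Wil16]{Wil}
G.~Williamson, \emph{The Hodge theory of the Decomposition Theorem (after de Cataldo and Migliorini)}, S\'eminaire Bourbaki, Exp.~1115, arXiv:1603.09235.

\bibitem[Zur26]{Zur}
B.~Zurbuchen, \emph{Spreading out perverse sheaves}, arXiv:2610.06707.

\end{thebibliography}

\end{document}
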